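# The Eigenvectors of Wishart Matrices with Arbitrary Covariance: Sharp Finite Dimensional Bounds and Chi-Squared Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf W$ be a real or complex $n\times n$ Wishart matrix with $m$ degrees of freedom and an arbitrary positive definite covariance $\boldsymbol\Sigma$, where $n>m$ is allowed. Let $\mathbf u_\ell$ be the eigenvector of its $\ell$th largest eigenvalue, with $\ell\le(1-\varepsilon)m$ and $m\ge m_0(\varepsilon)$. We show that, in every direction $\mathbf v$, the mean of $|\mathbf v^\dagger\mathbf u_\ell|^2$ lies between two constant multiples of $\mathbf v^\dagger\boldsymbol\Omega_\ell\mathbf v$, where $\boldsymbol\Omega_\ell$ is an explicit matrix of Ledoit–Péché type. The constants depend on $\varepsilon$ alone, and the higher moments obey matching bounds. One formula therefore covers the bulk, the soft edges, cusps, outliers and the critical window of the phase transition, for any number of spikes. We also prove that $|\mathbf v^\dagger\mathbf u_\ell|^2/\mathbf v^\dagger\boldsymbol\Omega_\ell\mathbf v$ has a chi-squared limit when $n=O(m)$ and one explicit parameter diverges, however slowly. Both results rest on a dimension-free local law at the scale of a single eigenvalue.

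## I. Introduction

Suppose that $m$ independent centered Gaussian observations in $\mathbb F^n$, where $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$), share the covariance matrix
$$\boldsymbol\Sigma=\sum_{i=1}^n\sigma_i\mathbf v_i\mathbf v_i^\dagger,\qquad\sigma_1\ge\dots\ge\sigma_n>0,\tag{1}$$
with orthonormal $\mathbf v_i$. Collect them as the columns of $\mathbf X$, and let $\mathbf u_1,\mathbf u_2,\ldots$ be the unit eigenvectors of $\mathbf W=\mathbf{XX}^\dagger$, in decreasing order of the eigenvalues. The overlap $|\mathbf v^\dagger\mathbf u_\ell|^2$ is the share of the energy of a direction $\mathbf v$ that lands in the $\ell$th sample principal component. It governs the accuracy of principal component analysis, the leakage of a signal into the noise subspace, and the optimal shrinkage of sample eigenvalues.

The overlaps have been studied regime by regime. Anderson [2] treated fixed $n$. For finitely many spikes they undergo the phase transition of [3], see [4], [5], and critical finite-rank deformations are analyzed in [6], [7]. For a general limiting spectrum, Ledoit and Péché [8] found the limit of overlaps averaged over many eigenvectors. For individual eigenvectors, delocalization follows from [9], asymptotic normality is proved in [10], and concentration of quadratic forms in [11]. These three works take $n$ comparable with $m$ and a spectrum that is bounded apart from finitely many spikes. They also impose regularity on its edges and bulk, and their bounds lose small powers of $m$. Perturbative results [12], [13] are dimension-free, but require the population eigenvalue of interest to be separated from the others.

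Much less is known in finite dimensions. Dharmawansa, Dissanayake and Chen [1] observed that the limit theorems can be poor guides at practical sizes, and asked how the energy of a spike is divided among the sample eigenvectors for given $m$ and $n$. They found exact densities for three of the eigenvectors of a single-spiked complex matrix. They reached the real and singular cases in a few configurations, and left higher rank open. The exact density for general $\boldsymbol\Sigma$ in [14] is a multiple zonal series, which does not display the size of an overlap.

In this paper we determine that size for every covariance matrix. Let $\gamma$ be the Marchenko–Pastur quantile of index $\ell-\frac12$, let $\omega$ be the Stieltjes transform at $\gamma$ (see Definition 1), and put
$$\boldsymbol\Omega_\ell=\frac1\gamma\sum_{i=1}^n\frac{\sigma_i}{|1-\omega\sigma_i|^2}\,\mathbf v_i\mathbf v_i^\dagger .\tag{2}$$
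This is the kernel of [8], evaluated at the given $m$, $n$ and $\boldsymbol\Sigma$. We prove that
$$c\,\boldsymbol\Omega_\ell\preceq\mathbb E\,\mathbf u_\ell\mathbf u_\ell^\dagger\preceq C\,\boldsymbol\Omega_\ell$$
whenever $\ell\le(1-\varepsilon)m$ and $m\ge m_0$, where $c,C,m_0$ depend only on $\varepsilon$. Nothing is assumed about $n$ or $\boldsymbol\Sigma$, and no logarithm is lost. For $n\le(1-\varepsilon)m$ this covers every eigenvector. We then give conditions, again free of regularity assumptions, under which the overlap has a chi-squared limit with mean given by (2).

The proof starts from a very large sample and deletes the observations one at a time. Along the way we follow a saddle point of a phase function familiar from Gelfand–Tsetlin patterns [15]. This is a discrete relative of the method of characteristics [16], [17]. The new ingredient is to re-select the saddle point after each deletion so that its index remains a *half-integer*. Such a saddle point is never degenerate, whatever the spectrum, and this fact replaces the regularity assumptions.

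Section II collects preliminaries. Section III derives the local law and the finite dimensional bounds, and Section IV gives the limit laws. Section V concludes, and the appendices contain the technical proofs.

## II. Preliminaries

Throughout, $\varepsilon\in(0,1)$ is fixed, $1\le\ell\le\min\{n,(1-\varepsilon)m\}$ and $\nu=\ell-\frac12$. Positive constants $c,C$ depend only on $\varepsilon$ unless stated otherwise. We write $\mathbb C^\pm$ for the open half-planes and use principal logarithms. The eigenvalues of the Gram matrix $\mathbf M=\mathbf X^\dagger\mathbf X$ are $\lambda_1\ge\dots\ge\lambda_m$. The nonzero ones are those of $\mathbf W$.

**Theorem 1** ([18], [19]). *For $z\in\mathbb C^-$, the equation*
$$z=\frac mw+\sum_{i=1}^n\frac{\sigma_i}{1-w\sigma_i}\tag{3}$$
*has a unique solution $w(z)\in\mathbb C^+$. It equals $\int(z-t)^{-1}{\rm d}\rho(t)$ for a compactly supported measure $\rho$ on $[0,\infty)$ of mass $m$, with $\rho((0,\infty))=\min\{m,n\}$. It extends continuously to $(0,\infty)$, where it still solves (3) and where $\rho$ has density $\operatorname{Im}w/\pi$.*

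**Definition 1.** Choose $\gamma>0$ with $\rho((\gamma,\infty))=\nu$, put $\omega=w(\gamma)$, and let
$$\Psi(w)=m\log w-\sum_i\log(1-w\sigma_i)-\gamma w,\qquad w\in\mathbb C^+.\tag{4}$$

With $w=w(z)$, the expression $\int\log(z-t)\,{\rm d}\rho+m\log w-\sum_i\log(1-w\sigma_i)-zw$ has derivative zero and is real as $z\to+\infty$. Letting $z\to\gamma$ gives
$$\Psi'(\omega)=0,\qquad\operatorname{Im}\Psi(\omega)=\pi\nu.\tag{5}$$
A real $\omega$ would make $\nu$ an integer. Hence $\omega\in\mathbb C^+$, and $\gamma$ is unique. We put
$$\eta=1/\operatorname{Im}\omega,\qquad\kappa=\eta^{-2}|\Psi''(\omega)|=(\operatorname{Im}\omega)^2/|w'(\gamma)|.\tag{6}$$
Thus $\pi\eta$ is the mean eigenvalue spacing at $\gamma$, and $\kappa$ measures the number of spacings over which $w$ is nearly constant.

Let $\alpha=\arg\omega$, $\phi_i=-\arg(1-\omega\sigma_i)$ and $\psi_i=\pi-\alpha-\phi_i$. These are the angles of the triangle with vertices $0,1/\sigma_i,\omega$. Put $h(\theta)=\theta-\sin\theta\cos\theta$. The first equation in (5) reads $\gamma/\eta=m\sin\alpha\,e^{-{\rm i}\alpha}+\sum_i\sin\phi_i\,e^{{\rm i}\phi_i}$, so that
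$$\begin{gathered}m\sin^2\alpha=\sum_i\sin^2\phi_i,\qquad\frac\gamma\eta=\sum_i\sin^2\phi_i\,(\cot\alpha+\cot\phi_i),\\ \pi\nu=mh(\alpha)+\sum_ih(\phi_i).\end{gathered}\tag{7}$$
Consequently $\kappa=|\sum_i\sin^2\phi_i\,(1-e^{-2{\rm i}\psi_i})|$, and
$$0<2\sum_i\sin^2\phi_i\sin^2\psi_i\le\kappa\le2m\sin^2\alpha.\tag{8}$$
Multiplying (3) by $\omega$ and taking imaginary parts shows that $\operatorname{tr}\boldsymbol\Omega_\ell=1$.

**Definition 2.** The hyperbolic distance $d$ on either half-plane is given by
$$\cosh d(a,b)=1+\frac{|a-b|^2}{2\operatorname{Im}a\operatorname{Im}b}.\tag{9}$$

Holomorphic maps between half-planes do not increase $d$ (the Schwarz–Pick lemma). On $\mathbb C^+$, the functions $\log\operatorname{Im}a$, $\log\sin\arg a$ and $\log\tan(\frac12\arg a)$ are 1-Lipschitz for $d$, and $|a-b|\le(e^{d(a,b)}-1)\operatorname{Im}b$.

## III. Finite Dimensional Bounds for the Eigenvectors

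### A. Deleting One Observation

In this subsection $\mathbf M$ is any $k\times k$ Hermitian matrix, with eigenvalues $\lambda_l$, and $G(w)=\operatorname{tr}(w-\mathbf M)^{-1}$. For a positive integer $T$ and a real number $s$, let
$$\Phi(w)=\sum_l\log(w-\lambda_l)-T\log(w-s),\qquad w\in\mathbb C^-.\tag{10}$$
Given $\tilde\nu\in\mathbb Z+\frac12$, we call $z\in\mathbb C^-$ a *$(T,\tilde\nu)$-saddle* of $\mathbf M$ if $\Phi'(z)=0$ and $\operatorname{Im}\Phi(z)=-\pi\tilde\nu$ for some real $s$.

For any $z\in\mathbb C^-$, write $y=|\operatorname{Im}z|$, $\theta_l=-\arg(z-\lambda_l)$, $\hat\alpha=\arg G(z)$, and
$$Q(z)=\sum_l\sin^2\theta_l=y\operatorname{Im}G(z),\qquad\mathcal N(z)=\frac1\pi\sum_lh(\theta_l).$$
The function $\mathcal N$ is a smoothed count of the eigenvalues to the right of $z$. At a saddle we have $G(z)=T/(z-s)$, and therefore
$$Q(z)=T\sin^2\hat\alpha,\qquad\mathcal N(z)=\tilde\nu+Th(\hat\alpha)/\pi.\tag{11}$$

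**Lemma 1.** *At a $(T,\tilde\nu)$-saddle, $K=y^2|\Phi''(z)|$ satisfies $c\le K\le2Q(z)$, and $y|\Phi'(w)|\le CK$ for $|w-z|\le y/2$.*

In particular, $\delta=1/(T\sin\hat\alpha)$ is at most $CT^{-1/2}$. Now let $\boldsymbol\zeta$ be standard Gaussian in $\mathbb F^k$, and let a star denote compression to $\boldsymbol\zeta^\perp$.

**Lemma 2.** *Let $z$ be a $(T,\tilde\nu)$-saddle with $T\ge C$, and let two nonzero positive semidefinite matrices be given. There is a random variable $\Gamma\ge1$ with $\mathbb Ee^{c\Gamma}\le C$ such that, on the event $\Gamma\le T^{1/8}$, the matrix $\mathbf M^*$ has a $(T-1,\tilde\nu)$-saddle $z^*$ with the following property. For each given matrix $\mathbf N$, the functions $R(w)=\operatorname{tr}\mathbf N(w-\mathbf M)^{-1}$ and $R^*(w)=\operatorname{tr}\mathbf N^*(w-\mathbf M^*)^{-1}$ satisfy*
$$\frac{R^*(z^*)-R(z)}{\operatorname{Im}R(z)}=\Upsilon+O(\delta T^{-1/2}\Gamma^2),\qquad\mathbb E\Upsilon=0,\quad|\Upsilon|\le C\delta\Gamma.\tag{12}$$

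*Proof of Lemmas 1 and 2:* See Appendix A.

### B. The Chain of Saddles

Fix a nonzero $n\times n$ matrix $\mathbf B\succeq0$. We apply Lemma 2 with $\mathbf N=\mathbf I$ and $\mathbf N=\mathbf X^\dagger\mathbf{BX}$. The first choice gives $G$. The second gives $R_{\mathbf B}$, which we compare with $\bar R_{\mathbf B}$:
$$R_{\mathbf B}(z)=\sum_l\frac{\lambda_l\,\mathbf u_l^\dagger\mathbf B\mathbf u_l}{z-\lambda_l},\qquad\bar R_{\mathbf B}(w)=\operatorname{tr}\mathbf B\,w\boldsymbol\Sigma(\mathbf I-w\boldsymbol\Sigma)^{-1}.\tag{13}$$
Note that $\bar R_{\mathbf B}$ maps $\mathbb C^+$ to itself and that $\eta\operatorname{Im}\bar R_{\mathbf B}(\omega)=\gamma\operatorname{tr}\mathbf B\boldsymbol\Omega_\ell$.

Suppose that $(\tilde\omega,\tilde\gamma)\in\mathbb C^+\times\mathbb R$ solves (5) with $(m,\nu)$ replaced by $(m-T_1,\tilde\nu)$, where $T_1\ge0$ is an integer. Consider the Gram matrix of $k$ observations, with $T=k-m+T_1$. As $k\to\infty$, the sample covariance converges almost surely to $\boldsymbol\Sigma$. Hence
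$$\Phi(k/w)-(m-T_1)\log k\to-(m-T_1)\log w+\sum_i\log(1-w\sigma_i)+sw$$
locally uniformly in $(w,s)$, together with its derivatives. The limiting system (5) has an invertible Jacobian in $(w,s)$, because the lower bound in (8) holds for $\tilde\omega$ as well. For large $k$ there is thus a $(T,\tilde\nu)$-saddle $z_k$ with
$$k/z_k\to\tilde\omega,\qquad G(z_k)\to\tilde\omega,\qquad R_{\mathbf B}(z_k)\to\bar R_{\mathbf B}(\tilde\omega).$$
Since $w\mapsto k/w$ preserves $d$, Lemma 1 with $T_1=0$ and $\tilde\nu=\nu$ yields in the limit
$$\kappa\ge c,\qquad|\Psi'(w)|\le C\kappa\eta\quad\text{for }|w-\omega|\le1/(4\eta).\tag{14}$$

**Lemma 3.** *(a) We have $\alpha\le\pi-c$, $\kappa\ge cm\alpha^6$ and $\gamma/\eta\ge c\sqrt{m\kappa}$.*

*(b) If $\Delta_*=(T_1\alpha^2+|\tilde\nu-\nu|)/\kappa\le c$, then a solution $(\tilde\omega,\tilde\gamma)$ as above exists with $d(\tilde\omega,\omega)\le C\Delta_*$.*

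*Proof:* See Appendix B.

Take such a solution. Start from $k_0$ observations, and repeatedly multiply the data matrix on the right by an isometry onto $\boldsymbol\zeta^\perp$, with a fresh $\boldsymbol\zeta$ each time. When $m$ columns remain, the matrix has the law of $\mathbf X$, whatever $k_0$ is. Lemma 2 carries the saddle $z_k$ along and ends at a $(T_1,\tilde\nu)$-saddle of $\mathbf M$. We abandon the chain if $\Gamma>T^{1/8}$ at some step. This has probability at most $C\exp(-cT_1^{1/8})$.

To control the chain, put
$$U_k=\log\cosh d(G(z_k),\tilde\omega)+\log\cosh d\big(R_{\mathbf B}(z_k),\bar R_{\mathbf B}(\tilde\omega)\big).$$
By (9), the $j$th derivatives of $a\mapsto\log\cosh d(a,b)$ are $O((\operatorname{Im}a)^{-j})$ for $j=1,2$, uniformly in $b$. So (12) bounds $U_{k-1}-U_k$ by a centered term plus $C\delta T^{-1/2}\Gamma^2\mathbf 1\{\Gamma\le T^{1/8}\}$, and both terms are $O(\delta\Gamma)$. Conditionally on the past, we obtain for $1\le t\le c/\delta$
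$$\mathbb E\big[e^{t(U_{k-1}-U_k)};\,\Gamma\le T^{1/8}\big]\le\exp\big(Ct\delta T^{-1/2}+Ct^2\delta^2\big).\tag{15}$$

Let $L_1\ge C$. Since $k_0$ is arbitrarily large, we may assume $U_{k_0}\le L_1^{-1/2}$. As long as $U_k\le1$, we have $\delta\le C/(T\sin\alpha)$. For $t=\sqrt{L_1}$, the exponents in (15) then have a bounded sum over the steps with $T\sin^2\alpha>L_1$. The maximal inequality for the stopped supermartingale gives
$$\Pr\{U\text{ exceeds }L_1^{-1/4}\text{ during these steps}\}\le C\exp(-L_1^{1/4}).\tag{16}$$

### C. The Resolvent at a Single Eigenvalue

Write $\mathcal D(z)=d(G(z),\omega)+d(R_{\mathbf B}(z),\bar R_{\mathbf B}(\omega))$ for the final matrix. Let $p\ge1$ and $C_p\le L\le m^{1/100}$. We shall find, outside an event of probability $C_pL^{-p}$, a point $z$ with
$$\mathcal D(z)\le C\log L,\qquad L^{-C}\le Q(z)\le L^C,\qquad|\mathcal N(z)-\nu|\le\tfrac14.\tag{17}$$
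By Lemma 3(a), one of the following two cases occurs.

*Case 1: $\alpha\le L^{-4}$.* Take $\tilde\nu=\nu$ and $T_1=\lfloor c_1/\alpha^2\rfloor$. By (14), Lemma 3(b) applies if $c_1$ is small. Use (16) for the steps with $T\sin^2\alpha>L_1$. For the remaining steps, use (15) with $t=p+1$ and $\delta\le CT^{-1/2}$. Their exponents sum to at most $Ct^2\log(CL_1)$.

Choosing $L_1=L^{1/(Ct^2)}$ and applying Markov's inequality gives $U_m\le\log L$ outside probability $C_pL^{-p}$. At the final saddle we then have $c\alpha/L\le\hat\alpha\le CL\alpha$. Hence (11) gives $cL^{-2}\le Q\le CL^2$ and $|\mathcal N-\nu|\le CL^3\alpha\le\frac14$, which proves (17).

*Case 2: $\kappa\ge L^2$.* This case does not use the upper bound on $L$. Take $T_1=\lceil L/\sin^2\alpha\rceil$. Given a real $\nu'$ with $|\nu'-\nu|\le L$, let $\tilde\nu$ be a half-integer within distance $1$ of $\nu'-T_1h(\alpha)/\pi$. Lemma 3(b) applies with $\Delta_*\le C/L$, and (16) with $L_1=L$ covers all the steps.

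Outside probability $C\exp(-cL^{1/8})$, the final saddle therefore has $\mathcal D\le CL^{-1/8}$. By (11), it also has $y=L\eta(1+O(L^{-1/8}))$ and $\mathcal N=\nu'+O(L^{7/8})$. Since $y|\nabla\mathcal N|\le CQ$, a small vertical move produces a point $z(\nu')$ with
$$\operatorname{Im}z(\nu')=-L\eta,\qquad\mathcal D(z(\nu'))\le CL^{-1/8},\qquad\mathcal N(z(\nu'))=\nu'+O(L^{7/8}).\tag{18}$$
Different values of $\nu'$ can be treated with the same sequence of compressions. The function $\sum_l\theta_l=\pi\mathcal N+y\operatorname{Re}G$ has horizontal derivative $-\operatorname{Im}G$, so
$$\int_{[z(\nu'),z(\nu'')]}\operatorname{Im}G\,|{\rm d}z|=\pi|\nu'-\nu''|+O(L^{7/8}).\tag{19}$$
Within distance $L\eta$ of $z(\nu')$, the integrand lies between $c/\eta$ and $C/\eta$. Hence the two points $z(\nu\pm L^{9/10})$ are less than $L\eta$ apart. Some point between them has $\mathcal N=\nu$, and it satisfies (17).

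It remains to locate $\lambda_\ell$. If $\theta_\ell\le\pi/2$ at the point (17), then
$$\pi(\ell-\tfrac34)\le\pi\mathcal N\le\pi(\ell-1)+CQ\sin\theta_\ell .$$
A symmetric bound holds if $\theta_\ell>\pi/2$. Thus $|z-\lambda_\ell|=y/\sin\theta_\ell\le CQy$. Moreover, $y=Q/\operatorname{Im}G$ lies between $L^{-C}\eta$ and $L^C\eta$. It follows that $d(z,\lambda_\ell-{\rm i}\eta)\le C\log L$. Applying the Schwarz–Pick lemma and replacing $L$ by $L^{1/C}$, we arrive at the following local law.

**Theorem 2.** *Let $z_\circ=\lambda_\ell-{\rm i}\eta$. For every $\boldsymbol\Sigma$, every nonzero $\mathbf B\succeq0$, every $p\ge1$ and $1\le L\le m^{1/100}$,*
$$\Pr\Big\{d(G(z_\circ),\omega)+d\big(R_{\mathbf B}(z_\circ),\bar R_{\mathbf B}(\omega)\big)>\log L\Big\}\le C_pL^{-p}.\tag{20}$$

### D. The Upper Bound

Fix $i$, and write $Z_i=|\mathbf v_i^\dagger\mathbf u_\ell|^2$ and $\bar Z_i=\mathbf v_i^\dagger\boldsymbol\Omega_\ell\mathbf v_i$. We have $\mathbf M=\sum_j\sigma_j\mathbf y_j\mathbf y_j^\dagger$ with independent standard Gaussian $\mathbf y_j\in\mathbb F^m$. Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $\mathbf M-\sigma_i\mathbf y_i\mathbf y_i^\dagger$, so that $\mu_{\ell-1}\ge\lambda_\ell\ge\mu_\ell$. Let $\xi_l$ be the squared moduli of the coordinates of $\mathbf y_i$ in the corresponding eigenbasis. They are independent $\chi^2_\beta/\beta$ variables.

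For $\mathbf B=\mathbf v_i\mathbf v_i^\dagger$, the Sherman–Morrison formula gives
$$R_{\mathbf B}=\frac{\sigma_ig}{1-\sigma_ig},\qquad g(w)=\sum_l\frac{\xi_l}{w-\mu_l}.\tag{21}$$
The same Möbius map sends $\omega$ to $\bar R_{\mathbf B}(\omega)$, so (20) also controls $d(g(z_\circ),\omega)$. Comparing residues, we have almost surely
$$g(\lambda_\ell)=\frac1{\sigma_i},\qquad\lambda_\ell Z_i=\frac1{\sigma_i|g'(\lambda_\ell)|}.\tag{22}$$

Suppose that the event in (20) occurs neither for this $\mathbf B$ nor for $\mathbf B=\mathbf I$. Since $\lambda_\ell\mathbf u_\ell^\dagger\mathbf B\mathbf u_\ell\le\eta\operatorname{Im}R_{\mathbf B}(z_\circ)$, we get $\lambda_\ell Z_i\le L\gamma\bar Z_i$ and $\lambda_\ell\le L\gamma$. From $R_{\mathbf I}(z)=zG(z)-m$ and $\alpha\le\pi-c$, we also get
$$\lambda_\ell\operatorname{Im}G(z_\circ)=\operatorname{Im}R_{\mathbf I}(z_\circ)+\eta\operatorname{Re}G(z_\circ)\ge\frac\gamma{L\eta}-CL.$$
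As $\gamma/\eta\ge c\sqrt m$, this gives $\lambda_\ell\ge\gamma/(2L^2)$ for large $m$. Therefore $\Pr\{Z_i>2L^3\bar Z_i\}\le C_pL^{-p}$ for all $p$ and all $L\le m^{1/100}$.

For the remaining tail, Appendix B proves the crude estimate
$$\|Z_i/\bar Z_i\|_{L^q}\le C_qm^C\qquad(m\ge m_0(\varepsilon,q)).\tag{23}$$
The Cauchy–Schwarz inequality now yields $\|Z_i\|_{L^p}\le C_p\bar Z_i$.

### E. The Lower Bound

By (22), the overlap can be very small if $\lambda_\ell$ is trapped between two close $\mu_l$. The next lemma shows that this is unlikely.

**Lemma 4.** *Given $H,\varepsilon'>0$, there are $\tau>0$ and $m_0$, independent of $n$ and $\boldsymbol\Sigma$, such that for $m\ge m_0$ and $l\le(1-\varepsilon)m$,*
$$\Pr\Big\{\lambda_l-\lambda_{l+1}<2\tau,\ \ \sum_{k=1}^m\frac1{1+(\lambda_k-\lambda_l)^2}<H\Big\}\le\varepsilon'.$$

*Proof:* See Appendix C.

Rescale $\boldsymbol\Sigma$ so that $\eta=1$, and work on the event of Subsection D with a large constant $L$. By interlacing,
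$$\sum_k\frac1{1+(\mu_k-\lambda_\ell)^2}\le\operatorname{Im}G(z_\circ)+1\le L+1.$$
If two of the $\mu_k$ are closer than $\tau\le1$ to $\lambda_\ell$, then so are $\mu_l$ and $\mu_{l+1}$ for some $l\in\{\ell-2,\ell-1,\ell\}$. We can thus apply Lemma 4 to the $\mu_k$ with $H=4(L+1)$.

Let $\mu_{l_0}$, with $l_0\in\{\ell-1,\ell\}$, be nearest to $\lambda_\ell$. For suitable constants $L$ and $\tau$, and with probability as close to one as we wish, every other $\mu_k$ is at distance at least $\tau$ from $\lambda_\ell$, and $\tau\le\xi_{l_0}\le1/\tau$. The terms $k\ne l_0$ then contribute at most $C_\tau\operatorname{Im}g(z_\circ)\le C_\tau L$ to both $g'(\lambda_\ell)$ and $g(\lambda_\ell)-g(z_\circ)$. With $D=\lambda_\ell-\mu_{l_0}$, we obtain
$$|g'(\lambda_\ell)|=\frac{\xi_{l_0}}{D^2}+O(1),\qquad\frac1{\sigma_i}-\omega=\frac{\xi_{l_0}}D+O(1),\tag{24}$$
with constants depending on $L$ and $\tau$. Since $|1/\sigma_i-\omega|\ge1$, it follows that $|g'(\lambda_\ell)|\le C|1/\sigma_i-\omega|^2$. Together with (22) and $\lambda_\ell\le L\gamma$, this gives $Z_i\ge c\bar Z_i$ with probability at least $\frac12$.

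Finally, the law of $\mathbf u_\ell\mathbf u_\ell^\dagger$ is invariant under each reflection $\mathbf v_i\mapsto-\mathbf v_i$. Hence $\mathbb E|\mathbf v^\dagger\mathbf u_\ell|^2=\sum_i|\mathbf v^\dagger\mathbf v_i|^2\,\mathbb EZ_i$. For the same reason, the inequalities of Khintchine and Minkowski bound the $L^p$ norm of $|\mathbf v^\dagger\mathbf u_\ell|^2$ by $C_p\sum_i|\mathbf v^\dagger\mathbf v_i|^2\|Z_i\|_{L^p}$. We have proved our main result.

**Theorem 3.** *Let $\varepsilon\in(0,1)$ and $p\ge1$. There are positive constants $c=c(\varepsilon)$, $C=C(\varepsilon,p)$ and $m_0=m_0(\varepsilon,p)$ with the following property. Let $\mathbf W$ be a real or complex Wishart matrix of any dimension $n$, with $m\ge m_0$ degrees of freedom and any covariance $\boldsymbol\Sigma\succ0$. Then, for every $\ell\le\min\{n,(1-\varepsilon)m\}$ and every $\mathbf v\in\mathbb F^n$,*
$$c\,\mathbf v^\dagger\boldsymbol\Omega_\ell\mathbf v\le\mathbb E|\mathbf v^\dagger\mathbf u_\ell|^2\le\big(\mathbb E|\mathbf v^\dagger\mathbf u_\ell|^{2p}\big)^{1/p}\le C\,\mathbf v^\dagger\boldsymbol\Omega_\ell\mathbf v.\tag{25}$$

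For instance, if $\boldsymbol\Sigma=\mathbf I+\sum_{i\le r}\vartheta_i\mathbf v_i\mathbf v_i^\dagger$, then the energy of the $i$th spike in $\mathbf u_\ell$ is of order $(1+\vartheta_i)/(\gamma|1-(1+\vartheta_i)\omega|^2)$. This holds uniformly in the rank and in the strengths, on both sides of the phase transition and inside its window.

Theorem 3 also decides when a sample eigenvector retains a macroscopic part of some population eigenvector.

**Corollary 1.** *Along any sequence of models with $m\to\infty$, we have $\max_i|\mathbf v_i^\dagger\mathbf u_\ell|\to0$ in probability if and only if $\|\boldsymbol\Omega_\ell\|\to0$.*

*Proof:* We have $\mathbb E\max_iZ_i\ge c\|\boldsymbol\Omega_\ell\|$ and $\mathbb E\max_iZ_i^2\le C\sum_i\bar Z_i^2\le C\|\boldsymbol\Omega_\ell\|$. ∎

## IV. Asymptotic Distributions of the Eigenvectors

We now let $m\to\infty$, while $n$, $\boldsymbol\Sigma$, $\ell$ and $\mathbf v\ne0$ vary arbitrarily with $m$.

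**Theorem 4.** *Let $\ell\le\min\{n,(1-\varepsilon)m\}$, and assume one of the following:*

*(a) $\kappa\to\infty$ and $n=O(m)$;*

*(b) $\mathbf v=\mathbf v_i$ and $\operatorname{Im}\omega/|\omega-1/\sigma_i|\to0$.*

*Then $|\mathbf v^\dagger\mathbf u_\ell|^2/\mathbf v^\dagger\boldsymbol\Omega_\ell\mathbf v$ converges to $\chi^2_\beta/\beta$, in distribution and with all moments.*

*Proof:* See Appendix D.

**Remark 1.** The ratio in (b) equals $\sin\phi_i$. If $\kappa$ stays bounded, then $\alpha\to0$ by Lemma 3(a), and (8) shows that for each $a>0$ only boundedly many $i$ have $\sin\phi_i\ge a$. For $n=O(m)$, these few directions are the only population eigenvectors at which the chi-squared law can fail. It does fail for a fixed supercritical spike and its own sample eigenvector, whose overlap has a nonzero deterministic limit [4].

## V. Conclusions

The Ledoit–Péché kernel, evaluated at a half-integer quantile, gives the size of each overlap $|\mathbf v^\dagger\mathbf u_\ell|^2$ up to constant factors. This holds for real and complex Wishart matrices, singular or not, with any covariance. Under the conditions of Theorem 4 it is asymptotically exact, and the fluctuations are chi-squared.

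We have not computed the constants. We have also not treated the range $\ell>(1-\varepsilon)m$, which contains the least eigenvector in the regime of [1] where $m-n$ is fixed. That range, the extension to non-Gaussian observations, and the removal of the condition $n=O(m)$ from Theorem 4(a) are left for future work.

## Appendix A: Proofs of Lemmas 1 and 2

After an affine change of variable, $z=-{\rm i}$, $\lambda_l=-\cot\theta_l$ and $s=-\cot\hat\alpha$. Put
$$t_l=\sin\theta_l\sin(\theta_l-\hat\alpha),\qquad b_l=\delta\sin\theta_l\cos(\theta_l-\hat\alpha),\qquad q(\theta,w)=\frac{\sin\theta-w\cos\theta}{w\sin\theta+\cos\theta}.$$
Direct calculation gives $q(\theta,z)={\rm i}$, $\partial_wq(\theta,z)=-e^{2{\rm i}\theta}$, and
$$\frac{w-s}{T(w-\lambda_l)}=b_l+\delta t_l\,q(\theta_l,w).\tag{26}$$
The left sides sum to $1+(w-s)\Phi'(w)/T$. Hence $\sum b_l=1$, $\sum t_l=0$, and
$$A(w):=\sum_lt_l\,q(\theta_l,w)=(w\sin\hat\alpha+\cos\hat\alpha)\,\Phi'(w).\tag{27}$$

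*Proof of Lemma 1.* The bound $K\le2Q$ follows from (10) and (11). Let $a_r=\sum_lt_le^{{\rm i}r(2\theta_l-\hat\alpha)}$. Then $a_0=0$, and $|a_1|=K$ by (27). Since $2t_l=\cos\hat\alpha-\cos(2\theta_l-\hat\alpha)$, we have
$$2\sum_lt_l^2=-\operatorname{Re}a_1\le K,\qquad|a_{r+1}-2a_r\cos\hat\alpha+a_{r-1}|\le2K.$$
Solving this recurrence with $|\sin r\hat\alpha/\sin\hat\alpha|\le|r|$ gives $|a_r|\le r^2K$. By Fourier expansion, every smooth $\pi$-periodic function $F$ then satisfies
$$\Big|\sum_lt_lF(\theta_l)\Big|\le CK\|F\|_{C^4}.\tag{28}$$
The choice $F=q(\cdot,w)$ proves the bound on $\Phi'$.

For the lower bound on $K$, we may assume $\hat\alpha\le\pi/2$. Indeed, reflecting the spectrum replaces $\hat\alpha$ by $\pi-\hat\alpha$ and $\tilde\nu$ by the half-integer $k-T-\tilde\nu$. Fix a smooth $\pi$-periodic function $P$ with $P(\theta)=\theta$ on $[-\pi/8,5\pi/8]$. If $K$ is small, then every $t_l$ is small, so $P(\theta_l)\equiv\theta_l$ modulo $\pi$. The function
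$$P(\theta)-\frac{\hat\alpha}{\sin\hat\alpha}\sin\theta\cos(\theta-\hat\alpha)$$
vanishes at $0$ and at $\hat\alpha$. It therefore equals $\sin\theta\sin(\theta-\hat\alpha)F(\theta)$ with $\|F\|_{C^4}\le C$, uniformly in $\hat\alpha$. It follows that
$$\pi\tilde\nu=\sum_l(\theta_l-T\hat\alpha b_l)\equiv\sum_lt_lF(\theta_l)\pmod\pi.$$
Because $\tilde\nu$ is a half-integer, (28) gives $\pi/2\le CK$. ∎

*Proof of Lemma 2.* In this proof, let
$$g(w)=\boldsymbol\zeta^\dagger(w-\mathbf M)^{-1}\boldsymbol\zeta=\sum_l\frac{\xi_l}{w-\lambda_l},\qquad V(w)=\boldsymbol\zeta^\dagger(w-\mathbf M)^{-1}\mathbf N(w-\mathbf M)^{-1}\boldsymbol\zeta.$$
Then $\mathbb EV=-R'$, and the Schur complement formula gives
$$\det(w-\mathbf M^*)=\det(w-\mathbf M)\,g(w)/\|\boldsymbol\zeta\|^2,\qquad R^*=R-V/g.$$
By (26), we have $(w-s)g/T=1+\delta A+\Xi_0$, where
$$\Xi_0=\sum_l(\xi_l-1)b_l+\delta\Xi,\qquad\Xi(w)=\sum_l(\xi_l-1)\,t_l\,q(\theta_l,w).$$

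Let $\Gamma-1$ be the maximum of $\sqrt T|\Xi_0|$, $|\Xi|/K$ and $|V|/\operatorname{Im}R(z)$, over $|w-z|\le\frac12$ and both matrices $\mathbf N$. On the circle $|w-z|=\frac34$, the coefficients of $\Xi_0$ and $\Xi$ have squared norms $O(\delta^2Q)=O(1/T)$ and $O(K)=O(K^2)$, respectively. The matrix in $V$ has trace norm $O(\operatorname{Im}R(z))$ there. Bernstein's inequality [20], Cauchy's formula and Jensen's inequality give $\mathbb Ee^{c\Gamma}\le C$.

Up to a real constant, the phase function of $\mathbf M^*$ with parameters $T-1$ and $s^*$ is
$$\Phi^*(w)=\Phi(w)+\log(1+\delta A(w)+\Xi_0(w))+(T-1)\int_s^{s^*}\frac{{\rm d}x}{w-x}.$$
Assume $\Gamma\le T^{1/8}$. Put $w=z+\Delta$ and $s^*=s+K\varsigma/Q$, with $\varsigma$ real and $|\Delta|+|\varsigma|\le C_1\delta\Gamma$. Since $\delta K\le2$ and $A(w)=O(K|\Delta|)$, the number $e=\delta A(w)+\Xi_0(w)$ is $O(\Gamma T^{-1/2})$.

We now expand, using Lemma 1, the identity $\delta A'(z)=\Phi''(z)/G(z)$, and
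$$\operatorname{Im}\log(1+e)=(1+O(|e|))\operatorname{Im}e,\qquad\operatorname{Im}e=\delta\operatorname{Im}(A+\Xi)(w).$$
The result is
$$\begin{aligned}\frac{(\Phi^*)'(w)}K&=\frac{\Phi''(z)}K\Big(\Delta+\frac1{G(z)}\Big)+\frac{\delta\,\Xi'(z)}K-e^{2{\rm i}\hat\alpha}\varsigma+O(\delta T^{-1/2}\Gamma^2),\\\frac{\operatorname{Im}\Phi^*(w)+\pi\tilde\nu}K&=\frac{\delta\operatorname{Im}\Xi(z)}K+\varsigma+O(\delta T^{-1/2}\Gamma^2).\end{aligned}$$
The linear part in $(\Delta,\varsigma)$ has a bounded inverse, and $|1/G(z)|=\delta$. Without the error terms, the right sides vanish at a point of norm at most $C\delta\Gamma$, which fixes $C_1=2C$. At that point $\Delta=-1/G(z)+\Delta_1$, where $\Delta_1$ is real-linear in $(\Xi(z),\Xi'(z))$ and hence centered.

The errors are $O(\delta\Gamma T^{-3/8})$. For large $T$, Brouwer's theorem therefore gives an exact zero within $O(\delta T^{-1/2}\Gamma^2)$ of that point. The lexicographically first such zero defines $z^*$ measurably. Finally, $g(z^*)=G(z)(1+O(\Gamma T^{-1/2}))$. Expanding $R^*=R-V/g$ gives (12) with
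$$\Upsilon=\frac1{\operatorname{Im}R(z)}\Big(R'(z)\Delta_1-\frac{V(z)+R'(z)}{G(z)}\Big).\qquad∎$$

## Appendix B: Proofs of Lemma 3 and of (23)

*Proof of Lemma 3(a).* By (7), $h(\alpha)\le\pi(1-\varepsilon)$, so $\alpha\le\pi-c$. The function $f=h/\sin^2$ has derivative $2(\sin\theta-\theta\cos\theta)/\sin^3\theta>0$. On $(0,\pi-\alpha)$, this derivative is at most $C/(\alpha\sin^2\theta)$, and also at most $C\alpha^{-3}$. Again by (7),
$$\pi\varepsilon m\le\pi(m-\nu)=\sum_i\sin^2\phi_i\,[f(\pi-\alpha)-f(\phi_i)].$$
The first bound on $f'$ makes the right side at most $C\gamma/(\alpha\eta)$. With (8), this gives $\gamma/\eta\ge cm\alpha\ge c\sqrt{m\kappa}$. The second bound, together with $\psi_i\le\pi\sin\psi_i/\alpha$, the Cauchy–Schwarz inequality and (8), makes it at most $C\alpha^{-3}\sqrt{m\kappa}$. This gives $\kappa\ge cm\alpha^6$.

*Proof of Lemma 3(b).* Scale so that $\eta=1$, and put $\tilde\omega=\omega+\Delta$ and $\tilde\gamma=\gamma-T_1\alpha+\kappa\varsigma$. The new function (4) is $\Psi(w)-T_1(\log w-\alpha w)-\kappa\varsigma w$. The bracket is real at $\omega$, and its derivative is $O(\alpha^2)$ for $|w-\omega|\le\frac14$. By (14), the system (5) becomes
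$$\big(\kappa^{-1}\Psi''(\omega)\Delta-\varsigma,\ \varsigma\big)=O(|\Delta|^2+\varsigma^2+\Delta_*).$$
Brouwer's theorem gives a solution of size $O(\Delta_*)$. ∎

*Proof of (23).* Let $S_1=\sum_{j\ge\ell}\sigma_j$ and $S_2^2=\sum_{j\ge\ell}\sigma_j^2$. We first show that
$$\gamma\le Cm^2S_1,\qquad|\omega|^2S_2^2\le Cm^3.\tag{29}$$

The numbers $h(\phi_j)+f(\alpha)\sin^2\phi_j$ sum to $\pi\nu$. Each is at most $\pi$, because $f(\alpha)\le f(\pi-\phi_j)$, and each is at most $C\phi_j\le C|\omega|\sigma_j$. Hence $|\omega|S_1\ge c$. Also $|1-\omega\sigma|\ge\sin\alpha\max\{1,|\omega|\sigma\}$, and $\sin^2\alpha\ge c/m$ by (8) and (14). So $\operatorname{tr}\boldsymbol\Omega_\ell=1$ gives $\gamma\le Cm(S_1+\ell/|\omega|)$, which is the first bound.

Next, (7) gives $\pi\nu\ge\sum_{j\le\ell}(h(\alpha)+h(\phi_j))\ge\pi\ell-2\sum_{j\le\ell}\psi_j$. Since $\psi_j\le\pi/(2|\omega|\sigma_j)$ when $|\omega|\sigma_j\ge1$, we get $|\omega|\sigma_\ell\le2\ell$. The second bound now follows from the first identity in (7), written as $m=\sum_j|\omega\sigma_j|^2/|1-\omega\sigma_j|^2$.

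The norm of $\mathbf E=\sum_{j\ge\ell}\sigma_j(\mathbf y_j\mathbf y_j^\dagger-\mathbf I)$ is at most $C_qmS_2$ in $L^q$. Weyl's inequalities give $\lambda_\ell-\mu_m\le2\|\mathbf E\|+S_2\|\mathbf y_i\|^2$. Using (22) for the second entry, we have
$$\lambda_\ell Z_i\le\min\Big\{\sigma_i\|\mathbf y_i\|^2,\ \frac{(\lambda_\ell-\mu_m)^2}{\sigma_i\sum_{l\ge\ell}\xi_l}\Big\}.$$
By (29), the $L^q$ norm of $\lambda_\ell Z_i$ is thus at most $C_qm^C\min\{\sigma_i,|\omega|^{-2}\sigma_i^{-1}\}\le4C_qm^C\gamma\bar Z_i$.

It remains to bound $\gamma/\lambda_\ell$. Let $\mathbf P$ project onto the last $m-\ell+1$ eigenvectors of $\mathbf M$, so that $m\lambda_\ell\ge\sum_j\sigma_j\|\mathbf{Py}_j\|^2$. The numbers $\min\{1,\ell\sigma_j/S_1\}$ sum to at least $\ell$, so they dominate the inclusion probabilities of some random $\ell$-element set $J$. The range of $\mathbf Y_J=(\mathbf y_j)_{j\in J}$ meets that of $\mathbf P$ nontrivially. Hence
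$$m\lambda_\ell\ge(S_1/\ell)\,\mathbb E_J\,\lambda_{\min}(\mathbf Y_J^\dagger\mathbf Y_J).$$
Jensen's inequality and (29) give $\gamma/\lambda_\ell\le Cm^4\,\mathbb E_J\operatorname{tr}(\mathbf Y_J^\dagger\mathbf Y_J)^{-1}$. Each diagonal entry of this inverse is distributed as $\beta/\chi^2_{\beta(m-\ell+1)}$, which has bounded moments of any fixed order for large $m$. Hölder's inequality completes the proof. ∎

## Appendix C: Proof of Lemma 4

We deform the data in two opposite directions so that the first-order costs cancel, a device borrowed from statistical mechanics [21]. Here constants may depend on $H$. Let $b$ be a large absolute constant. The event in the lemma is open, so by adding coordinates of vanishing variance we may assume $n>bm$.

*Step 1: a comparison matrix.* Write $\mathbf X=\boldsymbol\Sigma^{1/2}\mathbf Y$. Choose $\sigma_*$ so that $\mathbf A=\min\{\mathbf I,\boldsymbol\Sigma/\sigma_*\}$ has $\operatorname{tr}\mathbf A^2=bm$. By Bernstein's inequality and a net argument [20], with probability at least $1-4e^{-m}$,
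$$\|\mathbf Y^\dagger\mathbf{FY}-(\operatorname{tr}\mathbf F)\mathbf I\|\le bm/2\qquad\text{for }\mathbf F=\mathbf A^2\text{ and }\mathbf F=\mathbf A-\mathbf A^2.$$
We work on this event. Put $\mathbf M_A=\mathbf X^\dagger\mathbf{AX}$ and $S=\sigma_*(\operatorname{tr}(\mathbf A-\mathbf A^2)-bm/2)$. We have $\mathbf A\boldsymbol\Sigma\succeq\sigma_*\mathbf A^2$ and $(\mathbf I-\mathbf A)\boldsymbol\Sigma=\sigma_*(\mathbf A-\mathbf A^2)$. Hence $\mathbf M_A\succeq\sigma_*bm/2$ and $0\preceq\mathbf M-S-\mathbf M_A\preceq\sigma_*bm$. Consequently,
$$\mathbf M_A\preceq\mathbf M-S\preceq3\mathbf M_A,\qquad\|\mathbf M_A^{-1}(\mathbf M-S)\|\le3,\qquad\|\mathbf{AY}\|^2\le Cm.\tag{30}$$
On the event of the lemma, $(m-l)/(1+(\lambda_l-\lambda_m)^2)<H$. Thus $\Lambda:=\lambda_l-S\ge\lambda_l-\lambda_m\ge c\sqrt m$.

*Step 2: an isolated cluster.* At most $J=\lceil2H\rceil$ eigenvalues lie within distance $1$ of $\lambda_l$. Let $2\tau=a^{J+1}$ with $a$ small. For some $\varrho\in\{1,a,\dots,a^J\}$, no eigenvalue has distance from $\lambda_l$ in $(a\varrho,\varrho]$. Let $I\supseteq\{l,l+1\}$ index the eigenvalues within distance $a\varrho$. There are at most $C$ possible pairs $(I,\varrho)$. We fix one, and call the corresponding event $\mathcal E$.

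Put $\mathbf X'=(\sqrt{\lambda_k}\mathbf u_k)_{k\notin I}$ and $\mathbf X_I=(\sqrt{\lambda_k}\mathbf u_k)_{k\in I}\mathbf O$, with $\mathbf O$ an independent Haar matrix. Since (30) is invariant under right rotations, we may take $\mathbf X=(\mathbf X',\mathbf X_I)$ there. Let $\mathbf H=\mathbf X_I^\dagger\mathbf X_I$.

The singular value decomposition has Jacobian $\prod_k\lambda_k^{\beta(n-m+1)/2-1}\prod_{k<k'}|\lambda_k-\lambda_{k'}|^\beta$ [22]. Apply this both to $\mathbf X$ and to $\mathbf X_I$, whose columns lie in the orthogonal complement of $\mathbf X'$. Given $\mathbf X'$, the Lebesgue density of $\mathbf X_I$ on that complement is then proportional to
$$\exp\big(-\tfrac\beta2\operatorname{tr}\mathbf X_I^\dagger\boldsymbol\Sigma^{-1}\mathbf X_I\big)\prod_{k\notin I}|\det(\mathbf H-\lambda_k)|^\beta,\tag{31}$$
on the set where the spectrum of $\mathbf H$ lies between the neighboring $\lambda_k$.

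*Step 3: the deformation.* Let $\mathbf A'=\mathbf A-\mathbf{AX}'(\mathbf X'^\dagger\mathbf{AX}')^{-1}\mathbf X'^\dagger\mathbf A$. Then $0\preceq\mathbf A'\preceq\mathbf A$ and $\mathbf X'^\dagger\mathbf A'=0$. Let $\mathbf H_A=\mathbf X_I^\dagger\mathbf A'\mathbf X_I$, and let $\mathbf E$ embed the last $|I|$ coordinates into $\mathbb F^m$. Block inversion gives
$$\mathbf H_A^{-1}=\mathbf E^\dagger\mathbf M_A^{-1}\mathbf E,\qquad\mathbf A'\mathbf X_I=\mathbf{AXM}_A^{-1}\mathbf{EH}_A.$$
Since $\mathbf E=(\mathbf M-S)\mathbf E(\mathbf H-S)^{-1}$, (30) yields on $\mathcal E$
$$c\Lambda\preceq\mathbf H_A\preceq C\Lambda,\qquad\|\boldsymbol\Sigma^{-1/2}\mathbf A'\mathbf X_I\|^2\le Cm.\tag{32}$$

With $\mathbf D=\operatorname{diag}(1,-1,0,\dots,0)$, define the linear map $\mathcal T_t\mathbf X_I=\mathbf X_I+t\mathbf A'\mathbf X_I\mathbf D$. It changes $\mathbf H$ to
$$\mathbf H_t=\mathbf H+t(\mathbf{DH}_A+\mathbf H_A\mathbf D)+O(t^2\Lambda).$$
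Suppose that $|t|\Lambda\le c\varrho$. Then $\|\mathbf H_t-\lambda_l\|\le\varrho/2$ and $t^2m\le C$. Let $\mathcal J_t$ be the Jacobian of $\mathcal T_t$ times the ratio of the values of (31) at $\mathcal T_t\mathbf X_I$ and at $\mathbf X_I$. We claim that $\mathcal J_t\mathcal J_{-t}\ge c$, and check the three factors in turn.

- The Jacobians contribute $\det(\mathbf I-t^2\mathbf A'^2)^{2\beta}\ge e^{-Ct^2m}$.
- The Gaussian factors contribute at least $e^{-Ct^2m}$, by (32).
- We have $\varrho^2\sum_{k\notin I}(\lambda_l-\lambda_k)^{-2}\le2H$. By Taylor expansion, the logarithm of the remaining contribution is $\beta\operatorname{tr}(\mathbf H_t+\mathbf H_{-t}-2\mathbf H)\sum_{k\notin I}(\lambda_l-\lambda_k)^{-1}+O(1)$. This is $O(t^2\Lambda\sqrt m/\varrho+1)=O(1)$.

*Step 4: counting.* For $t=\pm2^{-j}$, $j\ge1$, let $\mathcal E_t$ be the part of $\mathcal E$ on which $\sqrt a\,\varrho\le|t|\Lambda\le c\varrho$. There the spectrum of $\mathbf H_t$ has diameter comparable with $|t|\Lambda$ and distance from $S$ comparable with $\Lambda$. So $\mathbf H_t$ determines $|t|$ up to a constant factor, and the sets $\mathcal T_t\mathcal E_t$ have bounded overlap. Each point of $\mathcal E$ belongs to at least $c\log(1/a)$ pairs $\mathcal E_{\pm t}$. Therefore
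$$c\log(1/a)\Pr\{\mathcal E\}\le\sum_t\mathbb E[\mathcal J_t;\mathcal E_t]=\sum_t\Pr\{\mathcal T_t\mathcal E_t\}\le C.$$
Taking $a$ small and $m_0$ large proves the lemma. ∎

## Appendix D: Proof of Theorem 4

By Theorem 3, it suffices to prove convergence in distribution. Scale so that $\eta=1$. Limits and $o(1)$ terms below are in probability. For (a), we show that neighboring eigenvectors are almost uniformly rotated within their span. Local mixing of this kind also underlies the dynamical approach of [23].

*Step 1: local averages when $\kappa\to\infty$.* Let $L\to\infty$ with $L^2\le\kappa$, and consider
$$F(w)=\frac{R_{\mathbf B}(\operatorname{Re}z(\nu)+Lw)-\operatorname{Re}\bar R_{\mathbf B}(\omega)}{\operatorname{Im}\bar R_{\mathbf B}(\omega)},$$
together with its analogue for $G$. These functions map $\mathbb C^-$ into $\mathbb C^+$. Apply (18) and (19) with $\nu'=\nu+aL$, for each small rational $a\ge0$. They show that $F\to{\rm i}$ at a point whose limiting distance from $-{\rm i}$ is comparable with $a$. Passing to almost surely convergent subsequences, Montel's theorem and the identity theorem give $F\to{\rm i}$ locally uniformly. The representing measures therefore converge vaguely to ${\rm d}t/\pi$.

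The function $h(\theta_l)/\pi-\mathbf 1\{\theta_l>\pi/2\}$ is odd in $\lambda_l-\operatorname{Re}z$ and is $O(\sin^3\theta_l)$, while $Q=O(L)$. So (18) shows that $\nu+o(L)$ eigenvalues exceed $\operatorname{Re}z(\nu)$. Hence $\lambda_\ell=\operatorname{Re}z(\nu)+o(L)$, and we may center $F$ at $\lambda_\ell$.

Put $t_l=(\lambda_l-\lambda_\ell)/L$ and $I_L=\{l:|l-\ell|\le L\}$. Then $|t_l|\le\pi+o(1)$ on $I_L$, and the average of $\lambda_l\mathbf u_l^\dagger\mathbf B\mathbf u_l$ over $I_L$ is $(1+o(1))\gamma\operatorname{tr}\mathbf B\boldsymbol\Omega_\ell$. Lemma 3(a) gives $L=o(\gamma)$. Taking $\mathbf B=\mathbf I$ and $\mathbf B=\mathbf{vv}^\dagger$, we obtain
$$\frac{\lambda_\ell}\gamma\to1,\qquad\frac1{|I_L|}\sum_{l\in I_L}\frac{|\mathbf v^\dagger\mathbf u_l|^2}{\mathbf v^\dagger\boldsymbol\Omega_\ell\mathbf v}\to1.\tag{33}$$

*Step 2: the conditional means $Y_l=\mathbb E[\mathbf u_l^\dagger\boldsymbol\Sigma^{-1}\mathbf u_l\mid\boldsymbol\lambda]$ are locally constant.* Assume (a). The nonzero eigenvalues and their eigenvectors have joint density proportional to
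$$\prod_l\lambda_l^{\beta(|n-m|+1)/2-1}\prod_{l<l'}|\lambda_l-\lambda_{l'}|^\beta\,\exp\Big(-\frac\beta2\sum_l\lambda_l\mathbf u_l^\dagger\boldsymbol\Sigma^{-1}\mathbf u_l\Big).\tag{34}$$
The logarithm of the Haar average of the exponential is convex and symmetric in $\boldsymbol\lambda$, with partial derivatives $-\beta Y_l/2$. In particular, $Y_l$ is nondecreasing in $l$.

Fix $a\in\mathbb R$ and a nonzero smooth $\varphi\ge0$ supported in $(4,5)$ or in $(-5,-4)$. On the set $\lambda_\ell>6L$, the map $\lambda_l\mapsto\lambda_l+a\varphi(t_l)/L$ is injective and preserves order for large $L$, and its Jacobian is $1+o(1)$. Let $\mathcal J$ be this Jacobian times the ratio of the eigenvalue densities, so that $\mathbb E\mathcal J\le1$. Convexity and Taylor expansion give
$$\log\mathcal J\ge\frac{\beta a}2\Big[\frac1{L^2}\sum_{l\ne l'}\frac{\varphi(t_l)-\varphi(t_{l'})}{t_l-t_{l'}}+\frac1L\sum_l\varphi(t_l)\Big(\frac{n-m}{\lambda_\ell}-Y_l\Big)\Big]-o(1).$$
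The double sum runs over all $m$ eigenvalues of $\mathbf M$, with pairs of zeros contributing nothing. We have used $|n-m|L/\gamma^2=O(L/\kappa)\to0$.

Split the eigenvalues according to whether $|t_l|\le6$. By Step 1, the pairs of near eigenvalues contribute $2\pi^{-1}\int\varphi\,\mathcal H+o(1)$ to the first term in the bracket, where $\mathcal H(t)=\pi^{-1}\,{\rm p.v.}\!\int_{-6}^6{\rm d}t'/(t-t')$. By Step 1 and analytic continuation, the far part of $G(\lambda_\ell+Lt)$ equals $\operatorname{Re}\omega-\mathcal H(t)+o(1)$ for $|t|\le5$. The terms in $\mathcal H$ cancel, and the bracket becomes
$$\frac1L\sum_l\varphi(t_l)(Y_*-Y_l)+o(1),\qquad Y_*=2\operatorname{Re}\omega+\frac{n-m}{\lambda_\ell}.$$
Since $\mathbb E\mathcal J\le1$ for every real $a$, Markov's inequality forces this quantity to tend to zero. The two choices of support and the monotonicity of $Y_l$ now give $\max_{l\in I_L}|Y_l-Y_*|\to0$.

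*Step 3: proof of (a).* Choose $L'\to\infty$, with $L'\le L$, so slowly that $L'^2\max_{l\in I_L}|Y_l-Y_*|\to0$. Step 1 also holds for $L'$. Given $\boldsymbol\lambda$, compare the law of the eigenvectors with the law obtained by applying an independent Haar rotation to those indexed by $I_{L'}$. By (34) and Jensen's inequality, the relative entropy of the first law with respect to the second is at most
$$-\frac\beta2\sum_{l\in I_{L'}}(\lambda_l-\bar\lambda)(Y_l-Y_*)\to0,$$
where $\bar\lambda$ is the mean of these eigenvalues. By Pinsker's inequality, the total variation distance tends to zero.

Under the second law, $|\mathbf v^\dagger\mathbf u_\ell|^2$ is the product of $\sum_{l\in I_{L'}}|\mathbf v^\dagger\mathbf u_l|^2$ and an independent ${\rm Beta}(\beta/2,\beta(|I_{L'}|-1)/2)$ variable. The claim follows from (33).

*Step 4: proof of (b).* We first check that $\lambda_\ell/\gamma\to1$. Along subsequences on which $\kappa\to\infty$, this is (33), which needs no condition on $n$. If $\kappa$ is bounded, then $\alpha\to0$. Theorem 2 then gives $G(z_\circ)/\omega\to1$ and $z_\circ G(z_\circ)/(\gamma\omega)\to1$, because $R_{\mathbf I}(z)=zG(z)-m$ and $\bar R_{\mathbf I}(\omega)=\gamma\omega-m$. So the claim holds in this case too.

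Under (b), we have $|1/\sigma_i-\omega|\to\infty$. By (24), $D$ then has the sign of $1/\sigma_i-\operatorname{Re}\omega$, so $l_0$ equals a deterministic index with probability tending to one. Moreover, $|g'(\lambda_\ell)|=(1+o(1))|1/\sigma_i-\omega|^2/\xi_{l_0}$. Now (22) gives $Z_i/\bar Z_i=(1+o(1))\,\xi_{l_0}$, and the limit law is $\chi^2_\beta/\beta$. ∎

## References

[1] P. Dharmawansa, P. Dissanayake, and Y. Chen, "The eigenvectors of single-spiked complex Wishart matrices: Finite and asymptotic analyses," arXiv:2110.11996, 2021.

[2] T. W. Anderson, "Asymptotic theory for principal component analysis," *Ann. Math. Statist.*, vol. 34, 1963.

[3] J. Baik, G. Ben Arous, and S. Péché, "Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices," *Ann. Probab.*, vol. 33, 2005.

[4] D. Paul, "Asymptotics of sample eigenstructure for a large dimensional spiked covariance model," *Stat. Sin.*, vol. 17, 2007.

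[5] A. Bloemendal, A. Knowles, H.-T. Yau, and J. Yin, "On the principal components of sample covariance matrices," *Probab. Theory Relat. Fields*, vol. 164, 2016.

[6] Z. Bao and D. Wang, "Eigenvector distribution in the critical regime of BBP transition," *Probab. Theory Relat. Fields*, vol. 182, 2022.

[7] Z. Bao, D. Wang, and Y. Zhu, "Eigenvector distribution of random matrices under critical finite-rank deformations," arXiv:2605.30779, 2026.

[8] O. Ledoit and S. Péché, "Eigenvectors of some large sample covariance matrix ensembles," *Probab. Theory Relat. Fields*, vol. 151, 2011.

[9] A. Knowles and J. Yin, "Anisotropic local laws for random matrices," *Probab. Theory Relat. Fields*, vol. 169, 2017.

[10] X. Ding, Y. Li, and F. Yang, "Eigenvector distributions and optimal shrinkage estimators for large covariance and precision matrices," arXiv:2404.14751, 2024.

[11] Z. Lin and G. Pan, "Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators," arXiv:2404.18173, 2024.

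[12] V. Koltchinskii and K. Lounici, "Asymptotics and concentration bounds for bilinear forms of spectral projectors of sample covariance," arXiv:1408.4643, 2014.

[13] M. Jirak and M. Wahl, "Relative perturbation bounds with applications to empirical covariance operators," arXiv:1802.02869, 2018.

[14] K. Shimizu and H. Wang, "The joint density of top k sample eigenvectors and principal subspace inference," arXiv:2609.07028, 2026.

[15] A. Metcalfe, "Universality properties of Gelfand–Tsetlin patterns," *Probab. Theory Relat. Fields*, vol. 155, 2013.

[16] J. Huang and B. Landon, "Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials," *Probab. Theory Relat. Fields*, vol. 175, 2019.

[17] P. von Soosten and S. Warzel, "Random characteristics for Wigner matrices," *Electron. Commun. Probab.*, vol. 24, 2019.

[18] V. A. Marchenko and L. A. Pastur, "Distribution of eigenvalues for some sets of random matrices," *Math. USSR-Sb.*, vol. 1, 1967.

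[19] J. W. Silverstein and S.-I. Choi, "Analysis of the limiting spectral distribution of large dimensional random matrices," *J. Multivar. Anal.*, vol. 54, 1995.

[20] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.

[21] C.-E. Pfister, "On the symmetry of the Gibbs states in two dimensional lattice systems," *Commun. Math. Phys.*, vol. 79, 1981.

[22] P. J. Forrester, *Log-Gases and Random Matrices*. Princeton University Press, 2010.

[23] P. Bourgade and H.-T. Yau, "The eigenvector moment flow and local quantum unique ergodicity," *Commun. Math. Phys.*, vol. 350, 2017.
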